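# A short proof that hyperelliptic square-tiled surfaces are connected by Θ(g) powers of cylinder shears

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delecroix and Legrand-Duchesne proved that the square-tiled surfaces with a given number of squares in a hyperelliptic component of genus $g$ are connected by powers of cylinder shears, with diameter $\Theta(g)$. We give a short self-contained proof, which shows that the diameter lies between $2g-3$ and $22g-3$. We first merge all rows of the surface into one. We then normalise that row two saddle connections at a time, working inside a torus.

## 1. Introduction

An *origami*, or Abelian square-tiled surface, is a pair $(r,u)$ of permutations of $N$ unit squares that generates a transitive group, considered up to relabelling. The square $r(z)$ is glued to the right of $z$, and $u(z)$ is glued above $z$. *Rows* are the cycles of $r$ and *columns* are the cycles of $u$, including cycles of length one. We view a cycle both as a set and as a permutation, and we compose from right to left.

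A *move*, or power of a cylinder shear, is one of the operations
$$(r,u)\mapsto(r,\,u\rho^k),\qquad (r,u)\mapsto(r\gamma^k,\,u),$$
where $\rho$ is a row, $\gamma$ is a column and $k\in\mathbb Z$. Thus a row move cuts along the top of one row and reglues with a shift of $k$. Moves preserve transitivity and are reversible.

A *zero* is a vertex of cone angle greater than $2\pi$. Let $g\ge2$ and $s\in\{1,2\}$, put
$$d=2g-2+s,$$
and let $N\ge d$. Let $\mathcal H=\mathcal H(g,s,N)$ be the set of origamis $X$ of genus $g$, with $N$ squares and $s$ zeros, that have an isometric involution $\iota$ of derivative $-I$ such that

- $X/\iota$ is a sphere, and
- the zeros form a single $\iota$-orbit.

These are the $N$-square origamis in the hyperelliptic component [KZ] of the stratum with one zero of order $2g-2$, or with two zeros of order $g-1$.

**Theorem.** *For $g\ge 2$, the set $\mathcal H(g,s,N)$ is non-empty, closed under moves and connected by moves. Its diameter $D$ satisfies*
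$$2g-3\le D\le 22g-3 .$$
*For $g=1$, any two origamis with $N$ squares are at most $5$ moves apart.*

### Previous work

With $\Theta(g)$ in place of the explicit bounds, this is the main result of Delecroix and Legrand-Duchesne [DL, Theorem 1.6]. It is a special case of Conjecture 4 in [B]. The case $N=d$ of connectedness goes back, in the language of trees, to Cassaigne, Ferenczi and Zamboni [CFZ].

To my knowledge, the proof in [DL] is the only previous one. It passes to the quotient sphere, where it needs folded edges and an additional "half shear" that changes the vertex degrees. It encodes the quotients by weighted stable graphs and decorated plane trees. The trees are brought to a normal form by two tree operations and a sorting procedure on caterpillars, with one exceptional family treated separately. That route also yields a theorem about spherical surfaces [DL, Theorem 1.7], which we neither use nor reprove.

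In the notation of [DL], our set $\mathcal H$ is $\mathrm{ST}^{hyp}_{Ab}([2^{N-d},4g-2])$ or $\mathrm{ST}^{hyp}_{Ab}([2^{N-d},(2g)^2])$. Indeed, $\iota$ permutes the zeros and hence preserves the tiling. Their three involutions give $r=\tau_B\tau_G$ and $u=\tau_R\tau_G$ on lower-left triangles, and their shears are our moves with $k=\pm1$. They identify a surface with its half-turn, which changes nothing for tori or for members of $\mathcal H$.

### What is new

The proof and the explicit constants are new. We perform all moves on the origami itself and need none of the machinery above. There are two steps.

1. Every origami, hyperelliptic or not, can be reduced to one row with at most three moves per horizontal cylinder (Lemma 2).
2. Up to one move, a one-row member of $\mathcal H$ is a list of $d$ lengths. Four moves replace any two consecutive lengths $a,b$ by $a+b-1,1$ (Lemma 4).

Several ideas are borrowed. Aligning rows and then merging them by a vertical shear adapts the fusion paths of [DL, §3.2]. The lower bound is a version of the counting argument in [DL, §5.2]. Reducing to one cylinder and tracking the fixed points of $\iota$ both appear in the study of $\mathrm{SL}_2(\mathbb Z)$-orbits in [HL]. Splitting off a slit torus is a standard device; see [M]. Lemmas 5 and 6 are well known (see [L] and [NW, §4]), and we include their proofs. The only results we quote are the three textbook facts at the start of Section 4.

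## 2. Reaching one row

**Lemma 1.** *Suppose a column $\gamma$ meets each row at most once. Then replacing $r$ by $r\gamma$ merges the rows that meet $\gamma$ into one row, and leaves the other rows unchanged. The same holds with rows and columns exchanged.*

*Proof.* Let $\gamma=(z_1\,\dots\,z_k)$, with indices modulo $k$. Starting at $z_i$, the permutation $r\gamma$ jumps to $r(z_{i+1})$ and then follows the old row of $z_{i+1}$ all the way round to $z_{i+1}$. So one cycle covers all $k$ rows. On the other rows, $r\gamma=r$. ∎

A *stack* is a sequence of distinct rows $R_1,\dots,R_h$, listed from bottom to top, such that $u(R_j)=R_{j+1}$ for $j<h$. A single row is a stack.

**Lemma 2.** *If the rows of an origami can be partitioned into $n$ stacks, then at most $3n-1$ moves turn it into an origami with one row.*

*Proof.* We first choose distinct stacks $S_1,\dots,S_k$, indexed modulo $k$, and a square $z_i$ in the top row of each $S_i$, such that $u(z_i)$ lies in the bottom row of $S_{i+1}$.

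If $n=1$, take $k=1$ and any square of the top row. If $n\ge2$, then by transitivity $u$ sends some square of each stack into a different stack. It necessarily does so from a top row to a bottom row. Following these arrows until a stack repeats gives the required cycle, with $k\ge2$.

Start at $u(z_{i-1})$ and climb through $S_i$ using $u$, reaching a square $v_i$ in the top row $\rho_i$ of $S_i$. Choose $t_i$ with $\rho_i^{t_i}(v_i)=z_i$. With $k$ row moves, replace $u$ by
$$u'=u\rho_1^{t_1}\cdots\rho_k^{t_k}.$$
Then $u'(v_i)=u(z_i)$, and $u'=u$ outside the rows $\rho_i$. Hence $u'$ has a cycle that meets every row of $S_1,\dots,S_k$ exactly once and meets no other row. By Lemma 1, one more move merges these stacks into a single row. The other stacks are unchanged.

If $n=1$, we have finished in two moves. Otherwise there are now $n-k+1<n$ stacks. By induction, the total number of moves is at most
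$$(k+1)+3(n-k+1)-1=3n-2k+3\le 3n-1.\qquad ∎$$

## 3. Normalising the row

An origami is a *torus* if $ru=ur$. Moves preserve this property, because a permutation commutes with each of its cycles.

**Lemma 3.** *Let $(r,u)$ be a torus with $u\ne\mathrm{id}$, and let $o$ be one of its squares. Three moves, none along a row containing $o$, turn it into a torus $(c,c)$, where $c$ is a single cycle through all the squares.*

*Proof.* Since $r$ commutes with $u$, it permutes the columns, and by transitivity it does so cyclically. So there are $w$ columns of a common length $h$, and $h\ge2$ because $u\neq\mathrm{id}$. Write $r^w(o)=u^t(o)$, and let $\gamma$ be the column of $o$.

1. Replace $r$ by $r'=r\gamma^{-t}$. Now $(r')^w$ fixes $o$ and commutes with the transitive group $\langle r',u\rangle$, so it is the identity. Thus each row meets each column exactly once, and there are $h$ rows.
2. As $h\ge2$, some row $\rho$ avoids $o$. Replace $u$ by $c=u\rho$. By Lemma 1, $c$ is a single cycle.
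3. Since $r'$ commutes with $c$, we have $r'=c^j$ for some $j$. Replace $r'$ by $r'c^{1-j}=c$. ∎

Let $\ell_1,\dots,\ell_d$ be positive integers with sum $N$; recall that $d\ge3$. An origami has *type* $(\ell_1,\dots,\ell_d)$ if it consists of one row glued as follows. The top is divided at vertices into intervals $A_1,\dots,A_d$ of these lengths, in this cyclic order. These intervals are glued by translations to the bottom, where they appear in the opposite cyclic order $A_d,\dots,A_1$.

The type determines the origami up to the offset between top and bottom. A row move changes this offset by an arbitrary integer. Hence **two origamis of the same type are at most one move apart**.

**Lemma 4.** *Four moves turn an origami of type $(\dots,a,b,\dots)$ into one of type $(\dots,a+b-1,1,\dots)$, with the other entries unchanged.*

*Proof.* Let $A$ and $B$ be the two intervals, and put $m=a+b<N$. With one row move, place $AB$ on the top directly above $BA$ on the bottom:

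```
    A      B      other intervals
+-------+-----+---------------------+
|      T      |                     |
+-----+-------+---------------------+
   B      A       other intervals
```

Number the squares $0,\dots,N-1$ from left to right, so that this block is $T=\{0,\dots,m-1\}$. The origami is now
$$\Phi(r_1,u_1):=\big((0\ \,m)\,r_1r_2,\ \ u_1u_2\big).$$
Here $(0\ \,m)$ is a transposition, $r_2=(m\ \,m{+}1\,\cdots\,N{-}1)$, and $u_2$ is supported outside $T$. The permutations $r_1,u_1$ are supported on $T$, where
$$r_1(z)=z+1 \bmod m,\qquad u_1(z)=z+b \bmod m. \tag{1}$$

Keep $r_2,u_2$ fixed, and let $(r_1,u_1)$ vary over pairs of permutations of $T$. Every cycle of $u_1$ is a column of $\Phi(r_1,u_1)$. Every cycle of $r_1$ that avoids $0$ is a row of $\Phi(r_1,u_1)$. These cycles commute with $r_2$ and $u_2$, so $\Phi$ sends a move along any of them to a move of the whole origami.

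The pair (1) is a torus, and $u_1\ne\mathrm{id}$ since $0<b<m$. By Lemma 3 with $o=0$, three more moves lead to $\Phi(c,c)$ for some $m$-cycle $c$. Relabel $T$, keeping the label $0$, so that $c(z)=z+1 \bmod m$. We obtain (1) with $b$ replaced by $1$. This is the same picture with $A$ and $B$ of lengths $m-1$ and $1$. ∎

## 4. The hyperelliptic involution

We use three textbook facts; see [Z] and [FK].

- **Gauss–Bonnet.** If an origami has genus $g$ and $s$ zeros, their cone angles sum to $2\pi(2g-2+s)$. The genus is $1$ exactly when there are no zeros, that is, when $ru=ur$.
- **Cylinder decomposition.** For $g\ge2$, each of the $2g-2+s$ rightward horizontal rays from the zeros ends at a zero. These segments are the horizontal *saddle connections*. Their complement is a disjoint union of open *horizontal cylinders* $(\mathbb R/w\mathbb Z)\times(0,h)$. Each is a stack of $h$ rows with a zero on each boundary circle.
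- **Hyperelliptic involutions.** A holomorphic involution of a compact Riemann surface of genus $g$ has a sphere as quotient exactly when it has $2g+2$ fixed points (Riemann–Hurwitz). For $g\ge2$ there is at most one such involution.

Each point of an origami has coordinates $x,y$ modulo $1$, given by its position in a square. *Transposition*, the map $(r,u)\mapsto(u,r)$, reflects all squares in the diagonal. It preserves $\mathcal H$, exchanges $x$ with $y$, and exchanges row moves with column moves.

**Lemma 5.** *Let $C$ be a horizontal cylinder of $X\in\mathcal H$.*

*(a) We have $\iota(C)=C$, and $C$ contains exactly two fixed points of $\iota$.*

*(b) If $X'$ is obtained by a move along a row of $C$, then $X'\in\mathcal H$. The involutions of $X$ and $X'$ are conjugate by a homeomorphism that preserves $y \bmod 1$ everywhere and $x \bmod 1$ outside $C$.*

*Proof.* (a) The involution permutes the horizontal cylinders. If $\iota(C)\ne C$, then $C$ embeds in the sphere $X/\iota$. Take a segment crossing $C$ from a zero on its bottom to a zero on its top. All zeros have the same image in the sphere, so this segment projects to a closed curve. That curve crosses the image of the middle circle of $C$ exactly once, contradicting the Jordan curve theorem.

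So $\iota(C)=C$. On $C$, the involution has the form $(x,y)\mapsto(x_0-x,\,h-y)$, which has two fixed points.

(b) Let the row have its top at height $j$ in $C$. The move glues the point $(x,j)$ below this line to the point $(x+k,j)$ above it. Spreading the shift over the height of $C$ gives a homeomorphism $\phi:X\to X'$. It is the identity outside $C$, and on $C$ it is
$$\phi(x,y)=\begin{cases}(x-ky/h,\ y)& \text{if } y<j,\\ (x-ky/h+k,\ y)& \text{if } y\ge j.\end{cases}$$
Here a horizontal edge is regarded as part of the square above it.

The map $\phi$ preserves cone angles, and its derivative on $C$ is constant. Since $\iota(C)=C$ and $-I$ commutes with every matrix, the involution $\phi\iota\phi^{-1}$ has derivative $-I$. Its quotient is a sphere and the zeros form one orbit, because the same is true of $\iota$. ∎

By Lemma 5(b) and transposition, $\mathcal H$ is closed under all moves.

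**Lemma 6.** *The one-row members of $\mathcal H$ are exactly the origamis having a type $(\ell_1,\dots,\ell_d)$ with sum $N$. For these, $\iota$ reverses each interval $A_i$.*

*Proof.* Let $X\in\mathcal H$ have one row. Of the $2g+2$ fixed points, two lie inside the row and $2-s$ are zeros. The remaining $d$ lie in the interiors of the $d$ horizontal saddle connections. A saddle connection with an interior fixed point is reversed by $\iota$, so it has only one such point. Hence every horizontal saddle connection is reversed. Since $\iota$ maps the top of the row to the bottom and reverses the cyclic order, the saddle connections appear on the top and bottom in opposite orders, as required.

Conversely, let $X$ have such a type. Let $p_i$ be the right end of $A_i$, with indices modulo $d$. The left end of $A_i$ is identified with $p_{i-1}$ along the top and with $p_{i+1}$ along the bottom, and these relations generate all identifications of endpoints. So the endpoints form one point if $d$ is odd and two points if $d$ is even. That is, they form $s$ points, each of angle $2\pi d/s>2\pi$. There are no other zeros, so $X$ has genus $g$.

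The half-turn of the row that exchanges the two copies of $A_1$ does the same for every $A_i$. It therefore defines an involution of $X$ that reverses each $A_i$. It exchanges $p_{i-1}$ and $p_i$, so the zeros form one orbit. It has $2+d+(2-s)=2g+2$ fixed points, so the quotient is a sphere. Hence $X\in\mathcal H$. ∎

## 5. Proof of the theorem

**Upper bound.** Let $X\in\mathcal H$. Since $\iota$ has $2g+2$ fixed points, Lemma 5(a) shows that $X$ has at most $g+1$ horizontal cylinders. By Lemma 2, at most $3g+2$ moves lead to a one-row origami. It lies in $\mathcal H$, so by Lemma 6 it has a type $(\ell_1,\dots,\ell_d)$.

Apply Lemma 4 at positions $(d-1,d)$, then $(d-2,d-1)$, and so on down to $(1,2)$. After $4(d-1)\le8g-4$ moves, the type is
$$\ell^*=(N-d+1,1,\dots,1).$$
Two origamis of type $\ell^*$ are at most one move apart. So $\mathcal H$ is connected, and
$$D\le 2\big((3g+2)+(8g-4)\big)+1=22g-3 .$$

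**Lower bound.** For $X\in\mathcal H$, let $f(X)$ be the number of fixed points of $\iota$ with $x\equiv\frac12$, minus the number with $y\equiv\frac12$, both modulo $1$. By Lemma 5, a row move changes $f$ by at most $2$. Transposition changes the sign of $f$, so a column move also changes $f$ by at most $2$.

Let $X_0$ be the origami of type $\ell^*$ in which the two copies of $A_d$ are the top and bottom of the same square. By Lemma 6, $X_0\in\mathcal H$; in particular $\mathcal H$ is non-empty. The centre of that square and the midpoints of $A_2,\dots,A_d$ are $d$ fixed points with $x\equiv\frac12$. Only the two fixed points inside the row have $y\equiv\frac12$. Hence $f(X_0)\ge d-2$, while the transpose of $X_0$ has $f\le-(d-2)$. Therefore
$$D\ge d-2\ge 2g-3 .$$

**Genus one.** In a torus, $u$ permutes the rows cyclically, so they form one stack. By Lemma 2, two moves lead to a one-row torus, which has the form $(r,r^t)$ with $r$ an $N$-cycle. Up to relabelling, any two of these differ by one row move. So any two tori with $N$ squares are at most $2+1+2=5$ moves apart. ∎
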